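\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\g}{\mathfrak g_-}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Semicontinuity of the Catlin multitype]{Semicontinuity of the Catlin multitype without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Catlin multitype is upper semicontinuous on every smooth real hypersurface in $\C^N$. This removes the assumption of pseudoconvexity from Catlin's semicontinuity theorem of 1984. The multitype is then extended to generic submanifolds of finite type and arbitrary codimension, where it remains semicontinuous and, when finite, determines a unique model. Near a point of finite multitype, we bound the dimension of the level set of the multitype by the dimension of the algebra of negative weight symmetries of the model. Every model attains this bound.
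\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the way in which the Catlin multitype changes from point to point. We show that it is upper semicontinuous on an arbitrary smooth hypersurface, and we describe its level sets in terms of symmetries of the model.

Numerical invariants of Levi degenerate points came to complex analysis from the $\bar\partial$-Neumann problem (see the surveys \cite{DK}, \cite{Ni}). Semicontinuity of such an invariant allows one to stratify the hypersurface and to argue by induction over the strata.

In dimension two the situation is simple. The type of a point, defined by Kohn \cite{K}, is the least length of a bracket of complex tangential vector fields which is not complex tangential at the point. A bracket with this property retains it nearby. Hence the type is upper semicontinuous, whatever the sign of the Levi form.

In higher dimensions, the D'Angelo type \cite{D} is not semicontinuous. Catlin \cite{C} attached to each point $p$ of a hypersurface $M\subseteq\C^N$ its multitype $\M(p)=(m_1,\dots,m_N)$, a lexicographic supremum taken over all holomorphic coordinate systems. For pseudoconvex $M$ he proved that
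\begin{equation}\label{usc}
\M(q)\le \M(p)\quad\text{lexicographically, for all $q\in M$ near $p$.}
\end{equation}
He also showed that if $\M(p)$ is finite and the Levi form has rank $\varrho$ at $p$, then the level set of $\M$ through $p$ lies locally in a submanifold of dimension $N+\varrho$ which has no nonzero Levi null complex tangent vectors. This stratification underlies his work on the $\bar\partial$-Neumann problem \cite{C2}.

Catlin's proof identifies $\M$ with the commutator multitype, which is defined by vector fields. That construction was studied further in \cite{Z}, \cite{BNZ}, and Shi \cite{S} recently gave an explicit proof of the identification at pseudoconvex points of Levi corank at most two. Without pseudoconvexity the identification is false. For Bloom's hypersurface
\begin{equation}\label{bloom}
\re z_1+(\re z_2+|z_3|^2)^2=0
\end{equation}
the two invariants at the origin are $(1,2,4)$ and $(1,2,\infty)$, see \cite{BNZ}.

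The multitype itself is meaningful on every hypersurface. In this generality Kol\'a\v r \cite{Ko} proved that a finite multitype determines a unique model, and gave an algorithm for computing it. These models are the basis of the Chern--Moser theory of \cite{KMZ}. To our knowledge, it has remained open whether (\ref{usc}) holds in the same generality. One cannot simply pass to a limit of coordinate systems. For example, $\re z_1+|z_2^2-z_3^3|^2=0$ has multitype $(1,2,\infty)$ at the nonzero points of the curve $z_1=0$, $z_2^2=z_3^3$, but no coordinates at the origin realize these weights.

We prove (\ref{usc}) for all smooth hypersurfaces, with no finiteness assumption, and also under perturbations of the hypersurface (Theorem \ref{Tusc}). In the real analytic case the sets $\{\M\ge\mathfrak m\}$ are analytic, and $\M$ takes only finitely many values on a compact set (Theorem \ref{Tan}).

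In higher codimension, the standard model of Bloom and Graham \cite{BG} gives the same weight to all complex tangential variables. Beloshapka \cite{Be2} considered models in which these weights are prescribed arbitrarily. We show that there is a canonical choice. It defines a multitype which refines the Bloom--Graham type and reduces to Catlin's for hypersurfaces. Uniqueness of the model and semicontinuity both persist (Theorems \ref{Tmodel} and \ref{Tusc2}).

Catlin's description of the level sets fails for (\ref{bloom}). At points of finite multitype we obtain a substitute, valid in any codimension. Let $\g$ be the algebra of infinitesimal automorphisms of the model which have negative weight. Then the level set lies locally in a submanifold of dimension at most $\dim\g$. On the model itself, the level set through the origin is exactly an orbit of $\exp\g$, of dimension $\dim\g$ (Theorems \ref{Tlevel} and \ref{Torbit}). For pseudoconvex hypersurfaces this sharpens the bound $N+\varrho$.

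The proofs rest on an explicit choice of coordinates. Each new coordinate is a derivative of the defining function, in which the antiholomorphic variables are then set equal to zero. Producing auxiliary functions by differentiation is the principle of Catlin's boundary systems. It is also the principle of maximal contact in resolution of singularities, and Section 3 adapts the weighted form of that technique, due to Abramovich, Temkin and W\l odarczyk \cite{ATW} and McQuillan \cite{McQ}. Their invariant allows arbitrary changes of all the variables, and so is trivial for a smooth hypersurface. Here only holomorphic changes are allowed.

Section 2 contains the definitions and two lemmas on changes of coordinates. In Section 3 we construct the optimal coordinates and show that the construction is stable. Section 4 applies this to hypersurfaces, and Section 5 to higher codimension. Level sets are treated in Section 6.

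\section{Weights and admissible coordinates}

In this section and the next we work in the ring $\C[[z,\bar z]]$, where $z=(z_1,\dots,z_n)$. A \emph{coordinate system} is an $n$-tuple $x$ of series in $\C[[z]]$, without constant terms and with independent linear parts. Every $f\in\C[[z,\bar z]]$ can be expanded in the monomials $x^\al\bar x^\be$. We write $\partial_x^\al\bar\partial_x^\be$ for the partial derivatives in these coordinates, and $e_k$ for the $k$-th unit multiindex. Tuples are always compared lexicographically.

\begin{definition}
A weight is an $n$-tuple of real numbers $\La=(\la_1,\dots,\la_n)$ with $\la_1\ge\dots\ge\la_n\ge0$. The monomial $x^\al\bar x^\be$ has weighted degree
$$|\al+\be|_\La=\sum_i(\al_i+\be_i)\la_i .$$
The order $\ord_{x,\La}f$ is the least weighted degree of a monomial occurring in $f$, and $\ord_{x,\La}0=\infty$.
\end{definition}

The order is unchanged by conjugation. It does not decrease if we set $\bar z=0$, which is the same as setting $\bar x=0$. A series of positive order has no constant term.

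\begin{definition}
A marked family $\F$ is a finite collection of pairs $(f_s,a_s)$, where $f_s\in\C[[z,\bar z]]$, $f_s(0)=0$ and $a_s>0$. The pair $(x,\La)$ is admissible for $\F$ if $\ord_{x,\La}f_s\ge a_s$ for all $s$. The weight $\La$ is admissible if this holds for some $x$.
\end{definition}

We always regard the conjugate pairs $(\bar f_s,a_s)$ as members of the family. This does not affect admissibility.

For a weight $\La$ and $1\le k\le n$, put
$$\La^{(k)}=(\la_1,\dots,\la_{k-1},\la_k,\dots,\la_k).$$

\begin{lemma}\label{Lchange}
Let $x,y$ be coordinate systems such that $\ord_{x,\La}y_i\ge\la_i$ for $i<k$. Then for every $f$,
\begin{itemize}
\item[(a)] $\ord_{x,\La}\partial_y^\al\bar\partial_y^\be f\ge\ord_{x,\La}f-|\al+\be|_{\La^{(k)}}$;
\item[(b)] $\ord_{y,\La^{(k)}}f\ge\ord_{x,\La}f$;
\item[(c)] if $\ord_{x,\La}y_i\ge\la_i$ for all $i$, then $\ord_{y,\La}f=\ord_{x,\La}f$.
\end{itemize}
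\end{lemma}

\begin{proof}
Write $\ord=\ord_{x,\La}$ and $\La^{(k)}=(\la_1',\dots,\la_n')$, so that $\la_i'\ge\la_i$. We have
$$\ord\frac{\partial y_i}{\partial x_j}\ge\la_i'-\la_j'.$$
For $i<k$ this follows from the hypothesis, and for $i\ge k$ the right side is not positive. The Jacobian determinant is a unit, so Cramer's rule gives
$$\ord\frac{\partial x_j}{\partial y_i}\ge\sum_{l\ne i}\la_l'-\sum_{l\ne j}\la_l'=\la_j'-\la_i'\ge\la_j-\la_i'.$$
Hence $\partial/\partial y_i=\sum_j(\partial x_j/\partial y_i)\,\partial/\partial x_j$ lowers the order by at most $\la_i'$, and so does its conjugate. This proves (a).

If $|\al+\be|_{\La^{(k)}}<\ord f$, the derivative in (a) has positive order and vanishes at the origin. This proves (b). In (c), one inequality is (b) with $k=n$. The other follows by substituting $y=y(x)$ into the expansion of $f$ in $y,\bar y$.
\end{proof}

Part (c) does not depend on the weights being listed in decreasing order. It has the following consequence.

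\begin{lemma}\label{Lift}
Give nonnegative weights to variables $\zeta$ and $t=(t_1,\dots,t_d)$, the weight of $t_j$ being $h_j$. Let $G_1,\dots,G_d\in\C[[\zeta,t]]$ satisfy $G(0)=0$, $\det G_t(0)\ne0$ and $\ord G_j\ge h_j$. Then the solution $t=\psi(\zeta)$, $\psi(0)=0$, of $G=0$ satisfies $\ord\psi_j\ge h_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lchange}(c), $t_j$ has order at least $h_j$ as a series in the coordinates $(\zeta,G)$. Now set $G=0$.
\end{proof}

\section{A construction of optimal coordinates}

Let $\F$ be a marked family. We construct numbers $\mu_k$ and series $x_k$ one at a time. Before the $k$-th step we have $\mu_1\ge\dots\ge\mu_{k-1}>0$ and a coordinate system
$$y^k=(x_1,\dots,x_{k-1},z_k,\dots,z_n).$$
If $k>1$, we assume that it is admissible with the weight $(\mu_1,\dots,\mu_{k-1},\mu_{k-1},\dots,\mu_{k-1})$.

Let $\mu_k$ be the least $\nu\ge0$ for which $y^k$ is admissible with the weight $(\mu_1,\dots,\mu_{k-1},\nu,\dots,\nu)$, and denote the resulting weight by $\La_k$. As in \cite[Section 5]{Ko}, $\mu_k$ is the maximum of the quotients
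\begin{equation}\label{quot}
\frac{a_s-\sum_{i<k}(\al_i+\be_i)\mu_i}{\sum_{i\ge k}(\al_i+\be_i)}
\end{equation}
over all $s$ and all monomials of $f_s$, expanded in $y^k$, for which the numerator is positive. The denominators are positive by our assumption (for $k=1$, because $f_s(0)=0$). The maximum is attained, since only finitely many quotients exceed a given positive number. If there are no such monomials, we put $\mu_k=\dots=\mu_n=0$ and stop.

Otherwise choose a triple $(s_k,\al^k,\be^k)$ giving the maximum. After passing to the conjugate series and exchanging $z_k$ with a later variable, if necessary, we have $\al^k_k\ge1$. Thus
\begin{equation}\label{rel}
|\al^k+\be^k|_{\La_k}=a_{s_k},\qquad c_k:=\partial_{y^k}^{\al^k}\bar\partial_{y^k}^{\be^k}f_{s_k}(0)\ne0.
\end{equation}
Define
\begin{equation}\label{xk}
x_k=\Bigl(\partial_{y^k}^{\al^k-e_k}\bar\partial_{y^k}^{\be^k}f_{s_k}\Bigr)\Big|_{\bar z=0}.
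\end{equation}
Then $\ord_{y^k,\La_k}x_k\ge\mu_k>0$, and the coefficient of $z_k$ in the expansion of $x_k$ in $y^k$ is $c_k$. Hence $y^{k+1}$ is a coordinate system. By Lemma \ref{Lchange}(c), the pair $(y^{k+1},\La_k)$ is admissible, and we can continue.

Let $b$ be the number of positive $\mu_k$, and put
$$\La(\F)=(\mu_1,\dots,\mu_n),\qquad x=y^{b+1}.$$
The pair $(x,\La(\F))$ is admissible. We fix the final numbering of the variables $z_i$ and relabel the multiindices accordingly.

The same differentiations can be performed on any other family $\G=\{(g_s,a_s)\}$ with the same indices and the same marks. Put $\eta^1=z$. If $\eta^k=(\xi_1,\dots,\xi_{k-1},z_k,\dots,z_n)$ is a coordinate system and $k\le b$, let
$$c_k(\G)=\partial_{\eta^k}^{\al^k}\bar\partial_{\eta^k}^{\be^k}g_{s_k}(0),$$
and let $\xi_k$ be the series $\bigl(\partial_{\eta^k}^{\al^k-e_k}\bar\partial_{\eta^k}^{\be^k}g_{s_k}\bigr)|_{\bar z=0}$ with its constant term removed. If $c_k(\G)\ne0$, then $\eta^{k+1}$ is again a coordinate system.

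\begin{definition}
The family $\G$ is $\F$-regular if $c_1(\G),\dots,c_b(\G)$ are all nonzero. In this case we write $\xi(\G)=\eta^{b+1}$.
\end{definition}

This notion refers to the choices made above. The family $\F$ is $\F$-regular, and $\xi(\F)=x$.

\begin{lemma}\label{Lpoly}
Let $\mathcal P$ be the ring of polynomials in the Taylor coefficients of the $g_s$ and their conjugates. There is a real $D\in\mathcal P$ with $D(\F)\ne0$ such that every $\G$ with $D(\G)\ne0$ is $\F$-regular. For such $\G$, each Taylor coefficient of $\xi(\G)$ and of its inverse is given by an element of $\mathcal P[1/D]$.
\end{lemma}

\begin{proof}
Start with $D_0=1$. Suppose that $D_{k-1}$ is real and nonzero at $\F$, and that the coefficients of $\eta^k$ and of its inverse lie in $\mathcal P[1/D_{k-1}]$. The same is then true of $c_k$ and of the coefficients of $\xi_k$. Write $c_k=E/D_{k-1}^l$ with $E\in\mathcal P$, and put $D_k=D_{k-1}|E|^2$. The Jacobian determinant of $\eta^{k+1}$ at the origin is $c_1\cdots c_k$, a unit of $\mathcal P[1/D_k]$. So the coefficients of the inverse of $\eta^{k+1}$ lie in this ring too. Take $D=D_b$.
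\end{proof}

\begin{theorem}\label{Tmain}
The weight $\La=\La(\F)$ is the smallest admissible weight for $\F$. If $\G$ is $\F$-regular, then $\La(\G)\ge\La$. If moreover $(x',\La)$ is admissible for $\G$, then
$$\ord_{x',\La}=\ord_{\xi(\G),\La}.$$
In particular, for $\F$-regular $\G$ we have $\La(\G)=\La$ if and only if $(\xi(\G),\La)$ is admissible for $\G$.
\end{theorem}

\begin{proof}
Let $\G$ be $\F$-regular, and let $(x',\La')$ be admissible for $\G$, with $\La'\le\La$. Write $\ord'=\ord_{x',\La'}$. We show by induction on $k\le b$ that
\begin{equation}\label{ind}
\la_k'=\mu_k\qquad\text{and}\qquad\ord'\xi_k\ge\mu_k.
\end{equation}
Assume this for all smaller indices. Then $\la_k'\le\mu_k$, and Lemma \ref{Lchange} applies to the systems $x'$ and $\eta^k$. By part (b), $g_{s_k}$ has order at least $a_{s_k}$ with respect to $(\eta^k,\La'^{(k)})$. Since $c_k(\G)\ne0$, its expansion in $\eta^k$ contains the monomial with exponents $(\al^k,\be^k)$. By (\ref{rel}),
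$$a_{s_k}\le|\al^k+\be^k|_{\La'^{(k)}}=a_{s_k}+(\la_k'-\mu_k)\sum_{i\ge k}(\al_i^k+\be_i^k).$$
The last sum is positive, so $\la_k'=\mu_k$ and $\La'^{(k)}=\La_k$. Part (a) now gives
$$\ord'\partial_{\eta^k}^{\al^k-e_k}\bar\partial_{\eta^k}^{\be^k}g_{s_k}\ge a_{s_k}-(a_{s_k}-\mu_k)=\mu_k.$$
Setting $\bar z=0$ completes the proof of (\ref{ind}).

The remaining entries of $\La$ are zero, so $\La'\le\La$ forces $\La'=\La$. By (\ref{ind}) and Lemma \ref{Lchange}(c), $\ord'=\ord_{\xi(\G),\La}$.

The case $\G=\F$ shows that $\La(\F)$ is the smallest admissible weight. As $\F$ was arbitrary, $\La(\G)$ is the smallest admissible weight for $\G$, and the other assertions follow.
\end{proof}

Thus $\La(\F)$ is independent of the initial coordinates and of all choices. We will also need the fact that it is determined by the leading terms.

\begin{lemma}\label{Lhom}
Let $(z,\La)$ be admissible for $\F$, where $\La=\La(\F)$. Let $f_s^0$ be the part of $f_s$ of weighted degree $a_s$, and $\F^0=\{(f_s^0,a_s)\}$. Then $\La(\F^0)=\La$.
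\end{lemma}

\begin{proof}
Run the construction for $\F$, starting from $z$, and take $\G=\F^0$. Suppose that $y^k$ defines the same $\La$-order as $z$, and that $\eta^k$ is a coordinate system whose $i$-th component is the part of $y_i^k$ of degree $\mu_i$. This is true for $k=1$. We have
$$a_{s_k}\le|\al^k+\be^k|_\La\le|\al^k+\be^k|_{\La_k}=a_{s_k}.$$
So the chosen monomial has $\La$-degree $a_{s_k}$ and contains no variable of weight less than $\mu_k$. In particular, the two variables exchanged in this step have equal weights.

The expansion of $f_s^0$ in $\eta^k$ is the part of degree $a_s$ of the expansion of $f_s$ in $y^k$. Hence $c_k(\F^0)=c_k\ne0$. By (\ref{xk}), $x_k$ has $\La$-order $\mu_k$, and its part of that degree is $\xi_k$. By Lemma \ref{Lchange}(c) the supposition holds for $k+1$.

Therefore $\F^0$ is $\F$-regular and $\La(\F^0)\ge\La$. Equality holds because $\La$ is admissible for $\F^0$.
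\end{proof}

\section{Semicontinuity of the multitype}

Let $M=\{r=0\}\subseteq\C^N$ be a smooth real hypersurface, $dr\ne0$. For $q\in M$ let $r_q$ be the Taylor series of $r$ at $q$, regarded as the marked family $\{(r_q,1)\}$ in $N$ variables.

We recall the definition from \cite{C}. Let $\Gamma_N$ be the set of tuples $1\le m_1\le\dots\le m_N\le\infty$ such that, for each finite $m_k$, there are nonnegative integers $l_1,\dots,l_k$ with $l_k>0$ and $\sum_{i\le k}l_i/m_i=1$. Such a tuple is distinguished at $q$ if $r$ has order at least one in some holomorphic coordinates centered at $q$, with weights $1/m_i$. The multitype $\M(q)$ is the least upper bound in $\Gamma_N$ of the distinguished tuples.

\begin{lemma}\label{Lcat}
If $\La(r_q)=(\mu_1,\dots,\mu_N)$, then $\M(q)=(1/\mu_1,\dots,1/\mu_N)$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
We have $\mu_1=1$, and the tuple of reciprocals lies in $\Gamma_N$ by (\ref{rel}). It is an upper bound for the distinguished tuples by Theorem \ref{Tmain}.

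If a weight has positive entries, Lemma \ref{Lchange}(c) allows us to replace formal coordinates by their Taylor polynomials of high degree without changing the order. So if $\mu_N>0$, the tuple of reciprocals is itself distinguished. If $\mu_b>0=\mu_{b+1}$, then $(1/\mu_1,\dots,1/\mu_b,j,\dots,j)$ is distinguished for every large integer $j$. The least upper bound of these tuples is $(1/\mu_1,\dots,1/\mu_b,\infty,\dots,\infty)$.
\end{proof}

\begin{theorem}\label{Tusc}
Let $M=\{r=0\}$ be any smooth real hypersurface in $\C^N$, and $p\in M$. There is a neighborhood $U$ of $p$ in $\C^N$ such that $\M(q)\le\M(p)$ for all $q\in M\cap U$.

Moreover, there is an integer $l$ such that for every smooth real function $r'$ sufficiently close to $r$ in $C^l(U)$, the multitype of $\{r'=0\}$ is at most $\M(p)$ at all of its points in $U$.
\end{theorem}

\begin{proof}
Let $D_p$ be the polynomial of Lemma \ref{Lpoly} for $r_p$. It involves finitely many Taylor coefficients, say of order at most $l$, where $l\ge1$. By continuity, $D_p(r_q')\ne0$ whenever $q$ is a zero of $r'$ close to $p$ and $r'$ is close to $r$ in $C^l$. Theorem \ref{Tmain} gives $\La(r_q')\ge\La(r_p)$. Taking reciprocals reverses the lexicographic order, and Lemma \ref{Lcat} concludes the proof.
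\end{proof}

Since $D_p$ is a polynomial, more can be said in the analytic case.

\begin{theorem}\label{Tan}
Let $M\subseteq\C^N$ be a real analytic hypersurface.
\begin{itemize}
\item[(i)] For every $\mathfrak m\in\Gamma_N$, the set $\{q\in M:\M(q)\ge\mathfrak m\}$ is a closed real analytic subset of $M$.
\item[(ii)] On each compact subset of $M$, the multitype takes finitely many values.
\item[(iii)] The multitype $\M(p)$ is distinguished at $p$, even if it has infinite entries. If there are $s$ such entries, it is constant along an $s$-dimensional complex submanifold of $M$ through $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Work in a ball $B$ on which $M=\{r=0\}$, where $r$ extends holomorphically to a neighborhood $\tilde B$ of $B$ in the complexification $\C^{2N}$. For $p\in M\cap B$, the function $q\mapsto D_p(r_q)$ is a polynomial in the derivatives of $r$, so it extends to $\tilde B$ as well. Let $V_{\mathfrak m}\subseteq\tilde B$ be the common zero set of $r$ and of these functions, taken over all $p$ with $\M(p)<\mathfrak m$. By Theorem \ref{Tmain},
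$$V_{\mathfrak m}\cap B=\{q\in M\cap B:\M(q)\ge\mathfrak m\}.$$
An arbitrary intersection of complex analytic subsets of $\tilde B$ is analytic, and a decreasing sequence of them is stationary on compact sets \cite[Chapter 5]{GR}. This proves (i). It also excludes a strictly increasing infinite sequence of values of $\M$ on a compact subset of $B$.

A strictly decreasing infinite sequence does not exist in $\Gamma_N$. Indeed, once $m_1,\dots,m_{k-1}$ are fixed, the relation $\sum l_i/m_i=1$ leaves finitely many possibilities for $m_k$ below any finite bound. An infinite totally ordered set contains a strictly monotone infinite sequence, so (ii) follows.

For (iii), the series (\ref{xk}) converge when $r$ is analytic. Thus $x$ is a holomorphic coordinate system realizing $\M(p)$. The variables $x_{b+1},\dots,x_N$ have weight zero. Hence $\{x_1=\dots=x_b=0\}$ lies in $M$, and translating the origin along this manifold preserves admissibility of $\La(r_p)$. So $\M(q)\ge\M(p)$ at its points, and equality holds near $p$ by Theorem \ref{Tusc}.
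\end{proof}

\section{Submanifolds of higher codimension}

Let $M\subseteq\C^{n+d}$ be a smooth generic submanifold of codimension $d$ and of finite type. Let $E_l(q)\subseteq T_qM$ be spanned by the values at $q$ of brackets of length at most $l$ of sections of the complex tangent bundle $T^cM$. The H\"ormander numbers $2\le h_1(q)\le\dots\le h_d(q)$ are defined by
$$\dim E_l(q)=2n+\#\{j:h_j(q)\le l\}.$$

Formal holomorphic coordinates $(z,w)\in\C^n\times\C^d$ centered at $q$, with $w=u+iv$, will be called \emph{graph coordinates} if $T_qM=\{dv=0\}$. In such coordinates $M$ has a formal equation
$$v=\varphi(z,\bar z,u),$$
where $\varphi$ has no constant or linear terms. Let $h=(h_1,\dots,h_d)$ be a nondecreasing tuple of integers with $h_1\ge2$, and let $\La$ be a weight with $\la_1\le1$. Give $z_i$ the weight $\la_i$, and $w_j,u_j,v_j$ the weight $h_j$. The coordinates are \emph{$(\La,h)$-adapted} if $\ord\varphi_j\ge h_j$ for all $j$.

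By the theorem of Bloom and Graham (\cite{BG}, see also \cite[Chapter IV]{BER}), there are $(\La,h(q))$-adapted coordinates at $q$ with $\La=(1,\dots,1)$.

\begin{definition}
Let $\La(q)=(\mu_1,\dots,\mu_n)$ be the smallest weight for which there are $(\La(q),h(q))$-adapted coordinates at $q$. These are called multitype coordinates, and the multitype of $M$ at $q$ is
$$\N(q)=(h_1(q),\dots,h_d(q),1/\mu_1,\dots,1/\mu_n).$$
It is finite if $\mu_n>0$. In that case a model of $M$ at $q$ is the manifold $v=P(z,\bar z,u)$, where $P_j$ is the part of $\varphi_j$ of weighted degree $h_j(q)$ in multitype coordinates.
\end{definition}

The existence of the smallest weight is part of Theorem \ref{Tmodel}. We start with a standard observation.

\begin{lemma}\label{Lbr}
In $(\La,h)$-adapted coordinates at $q$, a bracket of length $l$ of sections of $T^cM$ lowers the order of series in $(z,\bar z,u)$ by at most $l\la_1\le l$. Consequently $h_j(q)\ge h_j$ for all $j$.
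\end{lemma}

\begin{proof}
Sections of $T^cM$ are combinations of the fields
\begin{equation}\label{CR}
\bar L_k=\frac{\partial}{\partial\bar z_k}-i\sum_{j}\bigl((I+i\varphi_u)^{-1}\varphi_{\bar z_k}\bigr)_j\frac{\partial}{\partial u_j}
\end{equation}
and their conjugates. The $(j,j')$ entry of $\varphi_u$ has order at least $h_j-h_{j'}$. By the geometric series, the same holds for $(I+i\varphi_u)^{-1}$. So the coefficient of $\partial/\partial u_j$ has order at least $h_j-\la_k$, and $\bar L_k$ lowers the order by at most $\la_k$. This gives the first claim. It follows that $du_j$ vanishes on $E_l(q)$ whenever $h_j>l$, which gives the second.
\end{proof}

We now reduce the problem to marked families, by means of a suitable choice of normal coordinates. Fix $p\in M$ and put $h=h(p)$. Choose brackets $Y_j$ of length $h_j$ of real sections of $T^cM$, so that $Y_1,\dots,Y_d$ span a complement of $T^cM$ on a neighborhood $U$ of $p$ in $M$. Then
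\begin{equation}\label{husc}
h_j(q)\le h_j\qquad\text{for all $q\in U$ and all $j$}.
\end{equation}

For $q\in U$, let $\ga_q(t)$ be the Taylor series at $t=0$ of the map
$$t\mapsto\exp\Bigl(\sum t_jY_j\Bigr)(q),\qquad t\in\mathbb R^d,$$
and let $\bar\ga_q$ be the series with conjugate coefficients. Let $\rho=(\rho_1,\dots,\rho_d)$ be real defining functions of $M$, and $\rho_q(Z,\bar Z)$ their Taylor series at $q$. Define $w=w(Z)$, vanishing at $q$, by
\begin{equation}\label{segre}
\rho_q\bigl(Z,\bar\ga_q(w)\bigr)=0.
\end{equation}
On $T_qM$ the form $\partial\rho=-\bar\partial\rho$ takes purely imaginary values and has kernel $T_q^cM$. So the matrix $(\bar\partial\rho_i(Y_j))$ is invertible, and (\ref{segre}) has a unique formal solution. At $q$ we have $dw=0$ on $T_q^cM$. By uniqueness, $w(\ga_q(t))=t$.

Choose a complex linear map $\pi:\C^{n+d}\to\C^n$ which is injective on $T_q^cM$ for all $q\in U$, shrinking $U$ if necessary, and put $z=\pi(Z-\ga_q(w))$. Then $(z,w)$ are graph coordinates at $q$, and $\ga_q(t)=(0,t)$ in these coordinates. If $v=\varphi_q$ is the equation of $M$, then (\ref{segre}) says that
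\begin{equation}\label{normal}
\varphi_q(z,0,u)=0.
\end{equation}
Expand $\varphi_{q,j}=\sum_\delta\varphi_{q,j,\delta}(z,\bar z)u^\delta$, write $|\delta|_h=\sum\delta_ih_i$, and let
$$\F_q=\bigl\{(\varphi_{q,j,\delta},\,h_j-|\delta|_h):\ |\delta|_h<h_j\bigr\}.$$
This is a marked family in $n$ variables. Every Taylor coefficient of the coordinates $(z,w)$, and of the members of $\F_q$, is a smooth function of $q$.

\begin{lemma}\label{Lred}
Let $q\in U$ and $\la_1\le1$. If $(x,\La)$ is admissible for $\F_q$, then $(x(z),w)$ are $(\La,h)$-adapted coordinates at $q$.

Conversely, let $(z',w')$ be any $(\La,h)$-adapted coordinates at $q$, and let $x(z)$ be the restriction of $z'$ to $w=0$. Then $(x,\La)$ is admissible for $\F_q$, and the systems $(x,w)$ and $(z',w')$ define the same order.
\end{lemma}

\begin{proof}
The first assertion is immediate from the definition of $\F_q$. For the second, let $v'=\varphi'$ be the equation of $M$ and $\ord'$ the order in the coordinates $(z',w')$. Give $t_j$ the weight $h_j$. For a formal function $f$ on $M$,
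\begin{equation}\label{exp}
f(\ga_q(t))=\sum_{l\ge0}\frac1{l!}\Bigl(\bigl(\textstyle\sum_jt_jY_j\bigr)^lf\Bigr)(q).
\end{equation}
On $M$ we have $w_j'=u_j'+i\varphi_j'$, which has order at least $h_j$. By Lemma \ref{Lbr}, $w_j'(\ga_q(t))$ has order at least $h_j$ in $t$. Also, $z_i'(\ga_q(t))$ has no constant term, so its order is at least $h_1\ge\la_i$.

The series $\rho_j'=v_j'-\varphi_j'$ have order at least $h_j$ and generate the same ideal as $\rho_q$. Express them in $(z',w',\bar z',\bar w')$ and substitute $\bar\ga_q(t)$ for the antiholomorphic variables. By the preceding estimates we obtain series $G_j(z',w',t)$ of order at least $h_j$. The matrix $G_t(0)$ is invertible, and by (\ref{segre}) the solution of $G=0$ is $t=w$. Lemma \ref{Lift} gives $\ord'w_j\ge h_j$.

The forms $dz_i'$ are independent on $T_q^cM=\{dw=0\}$, so $x$ is a coordinate system. Since $x_i-z_i'$ lies in the ideal generated by $w$, we get $\ord'x_i\ge\la_i$. By Lemma \ref{Lchange}(c), $(x,w)$ defines the order $\ord'$.

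Finally, regard $\rho'$ as a series in $(x,\bar x,u,v)$ and solve $\rho'=0$ for $v$. By Lemma \ref{Lift}, $\varphi_{q,j}$ has order at least $h_j$ in $(x,\bar x,u)$. This means that $(x,\La)$ is admissible for $\F_q$.
\end{proof}

\begin{theorem}\label{Tmodel}
The weight $\La(p)$ exists, has rational entries, and $\mu_1=1$. All multitype coordinates at $p$ define the same order. If $\N(p)$ is finite, any two models at $p$ are equivalent by a weighted homogeneous polynomial automorphism of $\C^{n+d}$.
\end{theorem}

\begin{proof}
By the Bloom--Graham theorem and Lemma \ref{Lred}, the weight $(1,\dots,1)$ is admissible for $\F_p$. So the first entry of $\La(\F_p)$ is at most one. Lemma \ref{Lred} and Theorem \ref{Tmain} now show that $\La(p)=\La(\F_p)$ and that the order is unique. Rationality follows from (\ref{quot}). If $\mu_1<1$, then by Lemma \ref{Lbr} all $du_j$ would vanish on $E_{h_1}(p)$, contrary to the definition of $h_1$.

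Let $H$ be the transition map between two systems of multitype coordinates. Each component of $H$, and of $H^{-1}$, has order at least the weight of the corresponding coordinate. Keep only the terms of exactly that degree. If all weights are positive, this gives mutually inverse polynomial maps $H_0$ and $H_0^{-1}$. Take the terms of degree $h_j$ in the identity
$$\bigl((v_j'-\varphi_j')\circ H\bigr)\big|_{v=\varphi}=0.$$
They show that $H_0$ maps $\{v=P\}$ into $\{v'=P'\}$. The same argument applies to the inverse.
\end{proof}

Shrink $U$ so that $\F_q$ is $\F_p$-regular for all $q\in U$, and put
$$Z_q=(\xi(\F_q),w).$$
These are graph coordinates at $q$. By Lemma \ref{Lpoly} we may assume that their Taylor coefficients, and those of the inverse map, are smooth in $q\in U$.

\begin{theorem}\label{Tusc2}
For all $q\in U$ we have $\N(q)\le\N(p)$. Equality holds if and only if the coordinates $Z_q$ are $(\La(p),h(p))$-adapted.
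\end{theorem}

\begin{proof}
If $h(q)\ne h$, then $\N(q)<\N(p)$ by (\ref{husc}). In that case Lemma \ref{Lbr} shows that there are no $(\La(p),h)$-adapted coordinates at $q$. If $h(q)=h$, then $\La(q)=\La(\F_q)$ by Lemma \ref{Lred}, and both assertions follow from Theorem \ref{Tmain}.
\end{proof}

In particular, along a level set of finite multitype the models can locally be chosen with smoothly varying coefficients.

For $d=1$ we recover Catlin's invariant. Indeed, $(\La,h_1)$-adapted coordinates make the weight $(1,\La/h_1)$ admissible for $r_p$. Hence the second entry of $\La(r_p)$ is at most $1/h_1$. Conversely, suppose that $x$ is admissible for $r_p$ with a weight $(1,\La/h_1)$, where $\la_1\le1$. The linear part of $r_p$ is then $\im(cx_1)$ for some $c\ne0$. By Lemma \ref{Lift}, the coordinates $z=(x_2,\dots,x_{n+1})$, $w=cx_1$ are $(\La,h_1)$-adapted. Therefore
$$\M(p)=(1,h_1/\mu_1,\dots,h_1/\mu_n).$$
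Since $\mu_1=1$, the invariants $\M$ and $\N$ determine each other.

As an example in codimension two, consider
$$v_1=|z_1|^2,\qquad v_2=\re(z_1^2\bar z_1)+|z_2|^4.$$
At the origin $h=(2,3)$, and one can take $\ga_0(t)=(0,t)$. Formula (\ref{quot}) gives $\La(0)=(1,3/4)$, and the manifold is its own model. Its Bloom--Graham model omits the variable $z_2$.

\section{Level sets of the multitype}

In this section $p$ is a point of finite multitype, in any codimension. This includes all points of hypersurfaces at which $\M$ is finite, since $m_2$ is the Bloom--Graham type. Write $(x,w)=Z_p$, and let
$$M_0=\{v=P(x,\bar x,u)\}$$
be the model in these coordinates.

\begin{lemma}\label{Lself}
The multitype of $M_0$ at the origin equals $\N(p)$.
\end{lemma}

\begin{proof}
A vector field is homogeneous of weight $\kappa$ if it raises weighted degrees by $\kappa$. The part of weight $-\mu_k$ of the field (\ref{CR}) is given by the same formula with $P$ in place of $\varphi$. Hence a section of $T^cM$ has no terms of weight less than $-1$, and its part of weight $-1$ is a section of $T^cM_0$. It follows that the part $Y_j^0$ of $Y_j$ of weight $-h_j$ is a bracket of length $h_j$ of sections of $T^cM_0$.

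Let $f$ be one of the coordinates $x_i,\bar x_i,u_j$, and let $a$ be its weight. The value of $Y_{j_1}^0\cdots Y_{j_l}^0f$ at the origin is zero unless $h_{j_1}+\dots+h_{j_l}=a$. In that case it equals the value of $Y_{j_1}\cdots Y_{j_l}f$. Since $\ga_p(t)=(0,t)$, formula (\ref{exp}) gives
$$\exp\Bigl(\sum t_jY_j^0\Bigr)(0)=(0,t).$$
In particular, $Y_j^0(0)=\partial/\partial u_j$. Together with Lemma \ref{Lbr}, this shows that $M_0$ has H\"ormander numbers $h$ at the origin.

By (\ref{normal}), $P(x,0,u)=0$. So the construction of Section 5, applied to $M_0$ with the fields $Y_j^0$ and $\pi(x,w)=x$, returns the coordinates $(x,w)$. The resulting marked family is $\F_p^0$, and Lemma \ref{Lhom} completes the proof.
\end{proof}

\begin{definition}
We denote by $\g$ the real span of the homogeneous holomorphic vector fields $X$ of negative weight for which $X+\bar X$ is tangent to $M_0$.
\end{definition}

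This is a finite dimensional nilpotent Lie algebra of polynomial vector fields. In each of them, the coefficient of the derivative with respect to a given variable depends only on variables of smaller weight. Hence $\exp\g$ is a group of polynomial automorphisms preserving $M_0$. By Theorem \ref{Tmodel}, $\dim\g$ does not depend on the choice of the model. For hypersurfaces, $\g$ is the negative part of the algebra studied in \cite{KMZ}.

\begin{theorem}\label{Tlevel}
Near $p$, the set $\{q\in M:\N(q)=\N(p)\}$ is contained in a smooth submanifold of $M$ of dimension at most $\dim\g$.
\end{theorem}

\begin{proof}
Let $v=\psi_q(x,\bar x,u)$ be the equation of $M$ in the coordinates $Z_q$. Let $e(q)$ be the vector formed by the real and imaginary parts of the coefficients of $\psi_{q,j}$ of weighted degree less than $h_j$, for $j=1,\dots,d$. It has finitely many components, all smooth in $q$. By Theorem \ref{Tusc2}, the level set in $U$ is $\{e=0\}$.

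Let $K\subseteq T_pM$ be the kernel of $de(p)$. Choose a maximal set of components of $e$ with independent differentials at $p$. Near $p$, their zero set is a submanifold of dimension $\dim K$ containing the level set. It remains to prove that $\dim K\le\dim\g$.

Let $\Phi_q$ be the formal inverse of $Z_q$, so that $\Phi_q(0)=q$. For $a\in T_pM$, let $\partial_a$ denote differentiation of Taylor coefficients with respect to $q$, in the direction $a$, at $q=p$. Define a formal holomorphic vector field by
$$X_a=(d\Phi_p)^{-1}\,\partial_a\Phi_q.$$
It depends linearly on $a$. Its value at the origin is $d\Phi_p(0)^{-1}a$, which is nonzero for $a\ne0$.

Put $\sigma_q=\rho_q\circ\Phi_q$. The chain rule gives $\partial_a\sigma_q=(X_a+\bar X_a)\sigma_p$. (Each coefficient of this identity can be checked on a Taylor polynomial of $\Phi_q$.) We have $\sigma_q|_{v=\psi_q}=0$ for all $q$. Also $\sigma_p=B\,(v-\psi_p)$ for an invertible matrix $B$, which equals $\partial\sigma_p/\partial v$ on $v=\psi_p$. Differentiating the first identity and cancelling $B$, we obtain
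\begin{equation}\label{var}
\bigl((X_a+\bar X_a)(v_j-\psi_{p,j})\bigr)\big|_{v=\psi_p}=-\partial_a\psi_{q,j}.
\end{equation}

Let $a\in K$ be nonzero. Then the right side of (\ref{var}) has order at least $h_j$. Let $X$ be the nonzero homogeneous part of $X_a$ of lowest weight, say $-\kappa$. Since $X_a(0)\ne0$ and all variables have positive weight, $\kappa>0$. The terms of degree $h_j-\kappa$ in (\ref{var}) give
$$\bigl((X+\bar X)(v_j-P_j)\bigr)\big|_{v=P}=0,\qquad j=1,\dots,d.$$
Thus $X\in\g$. The real vector space $\{X_a:a\in K\}$ has dimension $\dim K$ and is filtered by the lowest weight. We have shown that the associated graded space embeds into $\g$. Hence $\dim K\le\dim\g$.
\end{proof}

The next theorem shows that this bound cannot be lowered for any model.

\begin{theorem}\label{Torbit}
The set of points of $M_0$ with the same multitype as the origin is the orbit of the origin under $\exp\g$. It is a closed submanifold of dimension $\dim\g$. At all other points of $M_0$ the multitype is strictly smaller.
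\end{theorem}

\begin{proof}
We first show that evaluation at the origin is injective on $\g$ (for hypersurfaces, compare \cite{Ko}, \cite{KMZ}). Homogeneous fields of different weights take values at the origin in independent coordinate subspaces. So it suffices to consider a homogeneous $X\in\g$ with $X(0)=0$.

The maps $\exp(\tau X)$, $\tau\in\mathbb R$, then fix the origin and preserve $M_0$. By Lemma \ref{Lself}, $(x,w)$ are multitype coordinates for $M_0$, and hence so are $(x,w)\circ\exp(\tau X)$. By Theorem \ref{Tmodel}, each component of $\exp(\tau X)$ has order at least the weight of the corresponding coordinate. Differentiating at $\tau=0$, we see that $X$ has no terms of negative weight. Hence $X=0$.

Let $O$ be the orbit and $L$ the level set through the origin. Biholomorphic invariance of the multitype gives $O\subseteq L$. The map $X\mapsto(\exp X)(0)$ is an immersion near $0\in\g$, so $O$ contains a submanifold of dimension $\dim\g$ through the origin. Apply Theorem \ref{Tlevel} to $M_0$, which is its own model. It shows that near the origin $L$ lies in a submanifold of at most that dimension. Hence the two submanifolds, and the sets $O$ and $L$, coincide near the origin.

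The weighted dilations preserve $M_0$, $L$ and $O$, and move any point arbitrarily close to the origin. So $L=O$, and this set is a submanifold. For the same reason every point of $M_0$ has finite type and, by Theorem \ref{Tusc2}, multitype at most that of the origin. Being the set on which an upper semicontinuous invariant is maximal, $L$ is closed.
\end{proof}

In particular, a model is holomorphically homogeneous if and only if its multitype is constant. For Bloom--Graham models and the Bloom--Graham type, the corresponding criterion is due to Beloshapka \cite{Be1}.

We finish by comparing these results with Catlin's. If $M\subseteq\C^N$ is a pseudoconvex hypersurface of Levi rank $\varrho$ at $p$, then so is $M_0$ at the origin. Catlin's theorem applied to $M_0$, together with Theorem \ref{Torbit}, gives $\dim\g\le N+\varrho$. Thus the dimension in Theorem \ref{Tlevel} never exceeds his, and it can be much smaller. For the model
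$$\re z_1+|z_2|^4+\dots+|z_N|^4=0$$
the Levi form vanishes only on a real line, so $\dim\g=1$, while $N+\varrho=N$.

For Bloom's hypersurface (\ref{bloom}), the maps
$$(z_1,z_2,z_3)\mapsto(z_1+is_1,\ z_2+is_2-2\bar cz_3-|c|^2,\ z_3+c),\qquad s_1,s_2\in\mathbb R,\ c\in\C,$$
are automorphisms. They act transitively on
$$\{\re z_1=0,\ \re z_2+|z_3|^2=0\},$$
and off this set the Levi form is nondegenerate. So this four-dimensional manifold is the level set of the multitype $(1,2,4)$. Its tangent space at the origin contains the complex $z_3$-axis, which is Levi null. Hence Catlin's assertion about Levi null vectors is false for general hypersurfaces, although semicontinuity holds for all of them.

\end{document}
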